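# The cocenter and the trace Paley–Wiener theorem for graded Hecke algebras in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciubotaru and He found a basis of the cocenter of a complex graded affine Hecke algebra and proved that the trace map identifies the cocenter with the space of good forms. We prove the basis theorem integrally, and the trace Paley–Wiener theorem in every pretty good characteristic, for arbitrary parameters. This range is sharp. It allows primes dividing the order of the Weyl group, and all primes for $GL_n$. For primes dividing that order the density theorem fails, and we determine the associated graded space of the kernel of the trace map. We also show that elliptic representations are counted by the $p$-regular elliptic conjugacy classes.

## 1. Introduction

### 1.1. Setting

Let $(X,\Phi,Y,\Phi^\vee,\Pi)$ be a reduced based root datum with Weyl group $W$. Let $\Gamma$ be a finite group acting on it, and put $G=W\rtimes\Gamma$. Let $R$ be a commutative ring and $k:\Phi\to R$ a $G$-invariant function. The extended graded Hecke algebra [Lu] is $H_R(k)=S(X\otimes R)\otimes RG$. Both factors are subalgebras, and
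$$v s_\alpha-s_\alpha\, s_\alpha(v)=k_\alpha\langle v,\alpha^\vee\rangle,\qquad \gamma v=\gamma(v)\gamma\qquad(v\in X,\ \alpha\in\Pi,\ \gamma\in\Gamma).$$
The structure constants are integral polynomials in the $k_\alpha$, so the construction commutes with base change. The cocenter of an algebra $A$ is $\bar A=A/[A,A]$.

Let $F$ be an algebraically closed field of characteristic $p\ge0$. Put $V=X\otimes F$, $\mathfrak t=Y\otimes F$ and $H=H_F(k)$. Polynomial degree gives a filtration $H^{\le d}$ with associated graded algebra $H_0=S(V)\rtimes G$. If $p=0$, we call every group element $p$-regular, and $p$-groups are trivial.

For an $F$-algebra $A$, let $\mathcal R_{\mathbb Z}(A)$ be the Grothendieck group of finite-dimensional modules, and put $\mathcal R(A)=\mathcal R_{\mathbb Z}(A)\otimes F$. Let $\mathcal N(A)\supseteq[A,A]$ be the kernel of the trace map $\operatorname{tr}:A\to\mathcal R(A)^*$.

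A *parabolic subgroup* $K\subseteq G$ is the stabilizer of a vector of $Y\otimes\mathbb R$. It is *standard* if the vector can be chosen dominant. In that case $K=W_J\rtimes\Gamma_K$ with $J\subseteq\Pi$, and $H_K=S(V)\otimes FK$ is a subalgebra of the same kind as $H$.

For a finite-dimensional $H_K$-module $\sigma$ and $\nu\in Y^K\otimes F$, let $\sigma_\nu$ be the twist of $\sigma$ by $v\mapsto v+\nu(v)$. A form $f\in\mathcal R(H)^*$ is *good* if all the functions
$$f_{K,\sigma}(\nu)=f(\operatorname{Ind}_K\sigma_\nu),\qquad \operatorname{Ind}_K=H\otimes_{H_K}-,$$
are polynomial on $Y^K\otimes F$. It has *degree* $\le d$ if they all have degree $\le d$. Let $\mathcal D(H)\subseteq\mathcal R(H)$ be the span of all differences $\operatorname{Ind}_K\sigma_\nu-\operatorname{Ind}_K\sigma$.

### 1.2. Known results

For $F=\mathbb C$, Solleveld [S1] proved that the Hochschild homology of $H$ is independent of $k$. For cyclic $\Gamma$ and all complex $k$, Ciubotaru and He [CH1] gave a basis of $\bar H$, proved that $\operatorname{tr}$ maps $\bar H$ isomorphically onto the good forms, and counted elliptic representations. Solleveld [S2] treated all Hochschild degrees and twists by cocycles, over $\mathbb C$ and for real parameters.

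There are parallel results for affine Hecke algebras over $\mathbb C$ [CH2]. In positive characteristic, the trace Paley–Wiener theorem for reductive groups over local fields is known when $|W|$ is invertible [CH3, Theorem 6.1]. Recently He [He] described the kernel of the modular trace map for these groups, and on the compact cocenter of affine Hecke algebras. His results on good forms for affine Hecke algebras also assume that $|W|$ is invertible. These modular results do not concern graded Hecke algebras, whose comparison with affine Hecke algebras uses the exponential map.

### 1.3. New results

A prime $p$ is *pretty good* [Hp] if $X/\mathbb Z\Psi$ and $Y/\mathbb Z\Psi^\vee$ have no $p$-torsion for every subset $\Psi\subseteq\Phi$. Every prime is pretty good for $GL_n$. For semisimple root data, pretty good means very good. We call $p$ *admissible* if $p=0$, or if $p$ is pretty good and $p\nmid|\Gamma|$.

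**Theorem A (integral basis).** Let $\Lambda\subseteq\mathbb Q$ be a subring in which every non-admissible prime is invertible, and put $X_\Lambda=X\otimes\Lambda$. For each $g\in G$, the graded module of coinvariants $S(X_\Lambda/(1-g)X_\Lambda)_{Z_G(g)}$ is free. Choose homogeneous $\varphi_{g,i}\in S(X_\Lambda)$ lifting a basis of it, with $g$ running over representatives of the conjugacy classes. Then the elements $\varphi_{g,i}\,g$ form a basis of $\overline{H_R(k)}$ for every commutative $\Lambda$-algebra $R$ and every $k$.

**Theorem B (main theorem).** Let $p$ be admissible and let $k$ be arbitrary.

1. The image of $\operatorname{tr}:\bar H\to\mathcal R(H)^*$ is the space of good forms. More precisely, $\operatorname{tr}(H^{\le d})$ is the space of good forms of degree $\le d$.
2. $\operatorname{gr}\mathcal N(H)=\mathcal N(H_0)$. If $p>0$ and $q$ is the $p$-part of $|W|$, then $\mathcal N(H_0)=\{a:a^q\in[H_0,H_0]\}$.
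3. The trace map is injective on $\bar H$ if and only if $p\nmid|W|$.
4. Restriction induces an isomorphism $\mathcal R(H)/\mathcal D(H)\cong\mathcal R(FG)$.

**Theorem C (elliptic representations).** Let $p$ be admissible and suppose $Y^G=0$. For every $k$, the group
$$\mathcal R_{\mathbb Z}(H)\Big/\sum_{K\ne G}\operatorname{Ind}_K\mathcal R_{\mathbb Z}(H_K)$$
is finitely generated. Its rank is the number of conjugacy classes of $p$-regular $g\in G$ with $Y^g=0$. If $p>0$, it has no $p$-torsion.

For example, in type $B_n$ with $p$ odd, the rank is the number of partitions of $n$ with no part divisible by $p$.

**Theorem D (sharpness).** If the prime $p$ is not pretty good, then the cocenter of $H_{\mathbb Z_{(p)}}(0)$ has torsion, and $H_F(0)$ has a good form that is not a trace form.

For $GL_n$ these results give an analogue of Brauer's theorem on $p$-regular classes. Let $\mu$ be a multiset of pairs of integers $(m,j)$, with $m\ge1$, $j\ge0$ and $\sum m=n$. Choose $w\in S_n$ with one cycle of length $m$ for each pair, and choose one index $i$ in each cycle. Put $b_\mu=(\prod x_i^{\,j})\,w$, where $x_1,\dots,x_n$ is the standard basis of $X$.

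**Corollary E.** The $b_\mu$ form a basis of the cocenter of the degenerate affine Hecke algebra over every commutative ring. Over $F$ of characteristic $p>0$, the good forms have as a basis the $\operatorname{tr}(b_\mu)$ for which no pair of $\mu$ lies in $p\mathbb Z^2$.

Over $\mathbb C$, Theorems A–C recover the results of [CH1] for the extended algebra, without its case-by-case construction of modules. To my knowledge, Theorems A–D are new outside characteristic zero. The main difficulty is Theorem B when $p$ divides $|W|$.

We first treat $k=0$ directly. We then show that Theorem B follows once elements of $\mathcal N(H_0)$ can be lifted to $\mathcal N(H)$. This lifting problem reduces to $GL_n$, where we solve it using the cellularity of cyclotomic quotients.

## 2. Lattices and parabolic subgroups

We use the following standard facts. The pointwise stabilizer of a subset of $Y\otimes\mathbb R$ is parabolic. Every parabolic subgroup is conjugate to a standard one. If $K$ is standard, the (standard) parabolic subgroups of $K$ are the (standard) parabolic subgroups of $G$ contained in $K$. Admissibility passes from $H$ to $H_K$.

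**Lemma 2.1.** Let $p$ be a prime.

(a) If $p$ is admissible, $X_{(p)}=X\otimes\mathbb Z_{(p)}$ is a direct summand of a permutation $\mathbb Z_{(p)}G$-module.

(b) If $p$ is not pretty good, $X/(1-w)X$ has $p$-torsion for some $w\in W$.

*Proof.* (a) Since $p$ is good, some $W_J$ with all components of type $A$ has index prime to $p$ in $G$. In type $A$ take the whole component. In types $B_n,C_n,D_n$ take $A_{n-1}$, whose index is a power of $2$. In type $E_n$ take $A_{n-1}$, of index $72$, $576$ or $17280$. In types $F_4,G_2$ take the empty set. As $X_{(p)}$ is a summand of $\operatorname{Ind}_{W_J}^GX_{(p)}$, it suffices to treat $W_J$.

Let $L=\bigoplus_c\mathbb Z_{(p)}^{n_c}$ be the standard permutation lattice of $W_J=\prod_cS_{n_c}$, with its standard roots and coroots. Since $Y/\mathbb ZJ^\vee$ has no $p$-torsion, pairing with $J^\vee$ maps $X_{(p)}$ onto $\mathbb Z_{(p)}^J$. The simple roots, together with the first basis vector of each block, form a basis of $L$. Hence there is a linear map $a:L\to X_{(p)}$ that preserves the roots in $J$ and the pairings with $J^\vee$.

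The same construction for $Y$, transposed, gives $b:X_{(p)}\to L$ with the same properties. Both maps are $W_J$-equivariant, and $1-ab$ has image in $X_{(p)}^{W_J}$. So the identity of $X_{(p)}$ factors through the permutation module $L\oplus X_{(p)}^{W_J}$.

(b) Take $\Psi$ violating the definition. Replace it by a base $\beta_1,\dots,\beta_r$ of the root subsystem that it generates under reflections. This changes neither $\mathbb Z\Psi$ nor $\mathbb Z\Psi^\vee$. Thus the $\beta_i$ or the $\beta_i^\vee$ are linearly dependent modulo $p$. For $w=s_{\beta_1}\cdots s_{\beta_r}$ we have
$$(1-w)x=\sum_i\langle x,\beta_i^\vee\rangle\, s_{\beta_1}\cdots s_{\beta_{i-1}}\beta_i .$$
So $1-w$ has rank $r$ over $\mathbb Q$ and smaller rank modulo $p$. ∎

**Until Section 9, $p$ is admissible.** Then $V$ and $\mathfrak t$ are summands of permutation $FG$-modules. For every subgroup $E\subseteq G$ we have $V^E=X^E\otimes F$ and $\mathfrak t^E=Y^E\otimes F$, because invariants of permutation modules commute with base change.

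Let $\widehat E$ be the pointwise stabilizer of $Y^E$. It is parabolic, and it is the largest subgroup containing $E$ whose fixed space has the same dimension. So it is also the pointwise stabilizer of $V^E$ and of $\mathfrak t^E$. In particular, the stabilizer $G_x$ of any $x\in\mathfrak t$ is parabolic. The simple roots are linearly independent in $V$, and the simple coroots are linearly independent in $\mathfrak t$.

**Lemma 2.2.** Let $p>0$. Let $s\in G$ be $p$-regular, let $P\subseteq Z_G(s)$ be a $p$-group, and put $E=P\times\langle s\rangle$. Suppose $\widehat E=W_J\rtimes\Gamma'$ is standard, and write $s\in W_J\gamma$ with $\gamma\in\Gamma'$. Then $P\subseteq W_J$. Moreover $J=J'\sqcup J''$, where $J'$ and $J''$ are $\gamma$-stable unions of components with the following properties.

(a) $V^s\subseteq V':=V^{W_{J'}}$.

(b) Each component $c$ of $J''$ has type $A_{n_c-1}$. There is a decomposition $V'=U\oplus FB$, where $U\subseteq V^{W_J}$ is $\gamma$-stable and $B=\{\epsilon_{c,i}:1\le i\le n_c\}$ is linearly independent. The roots and coroots of $J''$ on $FB$ are those of $\prod_cGL_{n_c}$, and $\gamma\epsilon_{c,i}=\epsilon_{\gamma c,i}$.

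(c) There is a $p$-element $u\in Z_G(s)$ with $\mathfrak t^{us}=\mathfrak t^E$.

*Proof.* We have $P\subseteq W_J$ because $p\nmid|\Gamma|$. For a $\gamma$-orbit $o$ of components of $J$, let $Q_o\subseteq Q'_o$ be its root and weight lattices over $\mathbb Z_{(p)}$. This inclusion factors $E$-equivariantly as $Q_o\to X_{(p)}\to Q'_o$. Let $J'$ be the union of the orbits with $Q_o^s=0$. For these orbits $(Q'_o)^s=0$, which gives (a).

Let $o$ be another orbit, and suppose $(Q'_o/Q_o)^s=0$. Then $Q_o^s=(Q'_o)^s$ is a nonzero summand of $X_{(p)}^s$, hence of a permutation $P$-module. Its reduction modulo $p$ has nonzero $P$-invariants, so $Q_o^E\ne0$. This is impossible, because $W_J$ fixes $X^E$.

Since $W_J$ acts trivially on $Q'_o/Q_o$, we conclude that $(Q'_o/Q_o)^\gamma\neq0$. As $p$ is good, the components in $o$ have type $A_{n-1}$ with $p\mid n$. The stabilizer in $\langle\gamma\rangle$ of such a component fixes its diagram pointwise. Otherwise $|\Gamma|$ would be even, $p$ would be odd, and the diagram automorphism would act by $-1$ on $\mathbb Z_{(p)}/n$, leaving no invariants. So we can number the simple roots $\alpha_{c,i}$ of $J''$ consecutively in each component, compatibly with $\gamma$.

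Pairing with $J^\vee$ gives a surjection $V\to F^J$ with kernel $V^{W_J}$. Choose a $\gamma$-equivariant section. Let $\epsilon_{c,1}$ be the image of the basis vector indexed by $\alpha_{c,1}$, and put $\epsilon_{c,i+1}=\epsilon_{c,i}-\alpha_{c,i}$. Since $p\mid n_c$, the functional $\sum_i i\,\alpha_{c,i}^\vee$ kills all roots of $J$. Its value on $\epsilon_{c',1}$ is $\delta_{cc'}$. Hence $B$ is linearly independent. We have $V'=FB+V^{W_J}$, and we take for $U$ a $\gamma$-stable complement to $FB\cap V^{W_J}$ in $V^{W_J}$. This proves (b).

For an orbit $o$ in $J''$, put $B_o=\{\epsilon_{c,i}:c\in o\}$. Every $E$-orbit sum in $FB$ is fixed by $\widehat E$, so $E$ is transitive on $B_o$. The $\langle s\rangle$-orbits in $B_o$ therefore have equal size, and their number is a power $p^r$. Choose representatives $b_i$, for $i\in\mathbb Z/p^r$, all belonging to one component. Define $u(s^jb_i)=s^jb_{i+1}$.

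Doing this for every $o$ gives a $p$-element $u\in W_{J''}$ commuting with $s$. The group $\langle us\rangle$ is transitive on each $B_o$. By (a) and (b), $V^{us}=V^E$. As $us\in\widehat E$, comparing dimensions gives (c). ∎

## 3. Proof of Theorem A

Let $M$ be a $G$-module over a commutative ring. The commutator subspace of $S(M)\rtimes G$ is spanned by the elements $[v,\varphi g]=(v-g(v))\varphi g$ with $v\in M$, and $hah^{-1}-a$ with $h\in G$. Hence
$$\overline{S(M)\rtimes G}=\bigoplus_{[g]}S(M/(1-g)M)_{Z_G(g)}\,g.\tag{3.1}$$

Suppose $G$ permutes a basis $B$ of $M$. For a monomial $m$ in $B$ and $g\in G$, let $\kappa:B\to\mathbb Q$ be obtained by averaging the exponents of $m$ over each $\langle g\rangle$-orbit. Call $(g,\kappa)$ the *type* of $mg$. By (3.1), the class of $mg$ depends only on the $G$-orbit of its type, and these classes form a basis of the cocenter.

By Lemma 2.1(a), $S(X_{(\ell)})\rtimes G$ is a retract of such an algebra for every admissible prime $\ell$. Thus (3.1) for $M=X_\Lambda$ is torsion-free. It is finitely generated in each degree, hence free. By base change and induction on degree, the $\varphi_{g,i}g$ span $\overline{H_R(k)}$ for all $R$ and $k$.

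It suffices to prove independence when $R$ is the polynomial ring over $\Lambda$ in generic parameters, since every other case is a base change of this one. That ring embeds in $\mathbb C$. So it suffices to show that $\operatorname{gr}[H,H]=[H_0,H_0]$ when $F=\mathbb C$. We recall Solleveld's argument [S1].

By the Brylinski–Nistor formula (see [S2, §1.1]), $HH_1(H_0)$ is spanned by the cycles $g\varphi\otimes v$. Here $g$ runs over any set of class representatives, $\varphi\in S(V^g)$ and $v\in V^g$. Choose $g$ so that $K=\widehat{\langle g\rangle}$ is standard. Then $V^g=V^K$ commutes with $g$ in $H$, so these chains are also cycles for $H$. Boundaries lift as well. Hence every homogeneous $1$-cycle of $H_0$ is the leading term of a $1$-cycle of $H$.

Now write a nonzero $a\in[H,H]$ as the boundary of a chain in $H\otimes H$ of least degree $d$. If $d>\deg a$, the leading term of this chain is a cycle, and subtracting a lift lowers $d$. So $d=\deg a$, and the leading term of $a$ lies in $[H_0,H_0]$. ∎

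In particular, $\overline{FG}\to\bar H$ is injective.

## 4. Families of modules

The algebra $H$ is finite over its finitely generated central subalgebra $\mathcal Z=S(V)^G$. A *weight* of a module is an eigenvalue $x\in\mathfrak t$ of $S(V)$. The weights of a simple module lie in one $G$-orbit, and each orbit carries finitely many simple modules. We write $\operatorname{res}$ for restriction from $H_K$ to $FK$.

For $\alpha\in\Pi$, the defining relation gives
$$v\,(s_\alpha\alpha-k_\alpha)=(s_\alpha\alpha-k_\alpha)\,s_\alpha(v),\qquad (s_\alpha\alpha-k_\alpha)^2=k_\alpha^2-\alpha^2.\tag{4.1}$$
The next two lemmas are versions of standard arguments of [Lu]; see also [CH2, §4].

**Lemma 4.1.** There are finitely many pairs $(K_i,\sigma_i)$, with $\sigma_i$ a simple $H_{K_i}$-module, such that every simple $H$-module has the form $\operatorname{Ind}_{K_i}(\sigma_i)_\nu$. Every good form has finite degree.

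*Proof.* For $x\in\mathfrak t$ put $\Psi_x=\{\alpha\in\Phi:\alpha(x)=k_\alpha\}$. Let $E$ be generated by $G_x$ and the reflections in the roots of $\Psi_x$, and put $K(x)=\widehat E$. Each orbit contains an $x$ for which $K=K(x)=W_J\rtimes\Gamma_K$ is standard. Fix such an $x$. Then $\beta(x)\neq\pm k_\beta$ for $\beta\notin\Phi_J$.

We claim that every nonzero module with weights in $Gx$ has a weight in $Kx$. Using $\Gamma$, we find a weight $wx$ with $w\in W$. If $w\notin W_J$, choose $\alpha\in\Pi$ such that $s_\alpha$ shortens the minimal element of $wW_J$. Then $w^{-1}\alpha\notin\Phi_J$, so by (4.1) $s_\alpha wx$ is also a weight. The claim follows by induction.

Let $M$ be simple with weights in $Gx$. Let $\sigma\neq0$ be the sum of its generalized weight spaces for $Kx$. This is an $H_K$-submodule, since $S(V)^K$ is central in $H_K$. The weights of $\operatorname{Ind}_K\sigma$ are the translates of those of $\sigma$ by minimal coset representatives. As $G_x\subseteq K$, the $Kx$-part of $\operatorname{Ind}_K\sigma$ is exactly $\sigma$. The kernel of the surjection $\operatorname{Ind}_K\sigma\to M$ thus has no weight in $Kx$, so it is zero. It follows also that $\sigma$ is simple.

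The pair $(G_x,\Psi_x)$ takes finitely many values and determines $x$ modulo $\mathfrak t^E=\mathfrak t^K$. So only finitely many $\sigma$ occur up to twisting.

Apply this to each $H_K$. Every $f_{K,\sigma}$ is then a linear combination of restrictions of translates of finitely many fixed polynomials. This bounds the degree of a good form $f$. ∎

**Lemma 4.2.** Let $K$ and $K'=gKg^{-1}$ be standard parabolic subgroups, and let $\sigma$ be an $H_K$-module. There is an $H_{K'}$-module $\sigma'$ with $\operatorname{res}\sigma'\cong{}^g(\operatorname{res}\sigma)$ such that $\operatorname{Ind}_K\sigma_\nu=\operatorname{Ind}_{K'}\sigma'_{g\nu}$ in $\mathcal R(H)$ for all $\nu\in\mathfrak t^K$.

*Proof.* Let $J,J'$ be the corresponding sets of simple roots. Multiplying $g$ on the right by an element of $W_J$, we may assume $gJ=J'$.

In $H\otimes_{\mathcal Z}\operatorname{Frac}\mathcal Z$ put $\tau_{s_\alpha}=(s_\alpha\alpha-k_\alpha)(\alpha-k_\alpha)^{-1}$ and $\tau_\gamma=\gamma$. These elements define a homomorphism $h\mapsto\tau_h$ from $G$, with $\tau_hv=h(v)\tau_h$ [Lu, §5]. After clearing denominators the required identities hold over $\mathbb Z[k]$, so they hold over $F$.

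Conjugation by $\tau_g$ restricts to an isomorphism $\theta:H_K\to H_{K'}$, which acts by $g$ on $V$ and by conjugation on $K$. Put $\sigma'=\sigma\circ\theta^{-1}$.

The element $D=\prod_{\beta\in\Phi\setminus\Phi_J}(\beta-k_\beta)$ is central in $H_K$. Put $D'=g(D)$. Since $g$ changes the sign of no root of $\Phi_J$, a reduced expression shows that $\tau_gD$ and $\tau_g^{-1}D'$ lie in $H$. Right multiplication by $\tau_g$ is therefore a bijection $\bigcup_nHD'^{-n}\to\bigcup_nHD^{-n}$, compatible with $\theta$.

So the two induced modules are isomorphic whenever $D$ is invertible on $\sigma_\nu$. This holds on a dense open set of $\nu$, because no root outside $\Phi_J$ vanishes on $\mathfrak t^K$. The characters are polynomial in $\nu$, so they agree for all $\nu$. Irreducible characters are linearly independent, and the lemma follows. ∎

Part (a) of the next lemma uses the separation argument of [He, §2].

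**Lemma 4.3.** (a) The map $\operatorname{res}:\mathcal R(H)\to\mathcal R(FG)$ is surjective.

(b) Every good form of degree $\le0$ is a trace form.

*Proof.* In a finite-dimensional $F$-algebra $A$, choose a primitive idempotent $e_L$ for each simple module $L$, with $\operatorname{tr}(e_L,L')=\delta_{LL'}$. Every linear combination $a$ of idempotents equals $\sum_L\operatorname{tr}(a,L)e_L$ in $\bar A$. We apply this to $A=H/\mathfrak m^nH$, where $\mathfrak m\subset\mathcal Z$ is a maximal ideal. By Krull's theorem, $\bigcap_{\mathfrak m,n}\mathfrak m^nM=0$ for every finite $\mathcal Z$-module $M$.

(a) Every functional on $\mathcal R(FG)$ is the trace of a combination $a$ of idempotents of $FG$. Suppose it vanishes on the image of $\operatorname{res}$. Then $a=0$ in every $\bar H/\mathfrak m^n\bar H$, hence in $\bar H$. By Theorem A, $a=0$ in $\overline{FG}$, so the functional is zero.

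(b) Put $M=\bigoplus_iF[\mathfrak t^{K_i}]$, with the pairs of Lemma 4.1. The central characters of the families $\operatorname{Ind}_{K_i}(\sigma_i)_\nu$ make $M$ a finite $\mathcal Z$-module. Traces on these families give a $\mathcal Z$-linear map $T:H\to M$. A good form $f$ of degree $\le0$ is determined by the tuple of constants $\mathbf f=(f_{K_i,\sigma_i})\in M$. By Krull's theorem for $M/T(H)$, it suffices to show that $\mathbf f\in T(H)+\mathfrak m^nM$ for all $\mathfrak m,n$.

Let $a\in H$ lift $\sum_Lf(L)e_L\in A$. The ring $F[\mathfrak t^{K_i}]/\mathfrak m^n$ is a product of Artin local rings, and $A$ acts on the $i$-th family over each of them. Over a local ring, the trace of an idempotent equals its rank at the closed point $\nu$. So the trace of $a$ there is the constant
$$\sum_Lf(L)\,[\operatorname{Ind}_{K_i}(\sigma_i)_\nu:L]=f_{K_i,\sigma_i}(\nu).$$
Hence $T(a)\equiv\mathbf f$ modulo $\mathfrak m^nM$. ∎

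For a subgroup $K$, a point $x\in\mathfrak t^K$ and $\rho\in\mathcal R(FK)$, put
$$I_K(x,\rho)=\operatorname{Ind}_{S(V)\rtimes K}^{H_0}(x\otimes\rho).$$
By Clifford theory,
$$\bigoplus_{x\in\mathfrak t/G}\mathcal R(FG_x)\xrightarrow{\ \sim\ }\mathcal R(H_0),\qquad \rho\mapsto I_{G_x}(x,\rho).\tag{4.2}$$
By Lemma 4.3(a) for the $H_K$, the classes $I_K(\nu,\operatorname{res}\sigma)$ with $K$ standard parabolic span $\mathcal R(H_0)$.

**Lemma 4.4.** Let $a\in H^{\le d}$ have degree-$d$ symbol $a_d\in H_0$. Then $\operatorname{tr}(a,\operatorname{Ind}_K\sigma_\nu)$ is a polynomial in $\nu$ of degree $\le d$, and its degree-$d$ part is $\operatorname{tr}(a_d,I_K(\nu,\operatorname{res}\sigma))$. Consequently, $\operatorname{tr}(a)$ has degree $<d$ if and only if $a_d\in\mathcal N(H_0)$.

*Proof.* We have $vg-g\,g^{-1}(v)\in FG$ for $v\in V$ and $g\in G$. So on $FG\otimes_{FK}\sigma$, the element $v$ acts by an operator independent of $\nu$, plus the operator $g\otimes m\mapsto\nu(g^{-1}v)\,g\otimes m$. The second operator is its action on $I_K(\nu,\operatorname{res}\sigma)$. The action of $G$ does not depend on $\nu$. This proves the first assertion. The second follows from the spanning statement above. ∎

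In particular, trace forms are good, and $\operatorname{gr}\mathcal N(H)\subseteq\mathcal N(H_0)$.

## 5. The case $k=0$

By Brauer's theorem, characters identify $\mathcal R(FK)$ with the $F$-valued functions on the $p$-regular classes of $K$. An element $g$ has the same traces as its $p$-regular part $g_{p'}$. Let $1_s$ be the indicator function of the class of $s$.

By (4.2), the classes $[x,s]=I_{G_x}(x,1_s)$ form a basis of $\mathcal R(H_0)$. It is indexed by the $G$-orbits of pairs $(x,s)$ with $s\in G_x$ $p$-regular. The formula for induced characters gives
$$I_K(x,1_s)=[Z_{G_x}(s):Z_K(s)]\cdot[x,s],\tag{5.1}$$
$$\operatorname{tr}(\varphi g,[x,s])=\sum_{y\in Z_G(s)x\,\cap\,\mathfrak t^g}\varphi(y)\qquad\text{if }g_{p'}=s.\tag{5.2}$$
The trace in (5.2) is zero if $g_{p'}$ is not conjugate to $s$. These formulas hold with any finite-dimensional $FG$-module in place of $V$.

**Lemma 5.1.** Let $N$ be a finite group and $\mathfrak y$ a summand of a permutation $FN$-module. Suppose $\psi\in F[\mathfrak y]^N$ vanishes at every $y$ with $p\mid|N_y|$. Then $\psi=\sum_{n\in N}n\varphi$ for some $\varphi\in F[\mathfrak y]$.

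*Proof.* By averaging over cosets, we may replace $N$ by a Sylow $p$-subgroup. A summand of a permutation module for a $p$-group is a permutation module [Br]. So $N$ permutes a system of coordinates on $\mathfrak y$.

Let $c\in N$ have order $p$. The sum over a nontrivial $c$-orbit of monomials vanishes on $\mathfrak y^c$. Distinct $c$-fixed monomials restrict to distinct monomials on $\mathfrak y^c$. Since $\psi$ vanishes on $\mathfrak y^c$, it contains no $c$-fixed monomial. Thus every monomial of $\psi$ has trivial stabilizer, which proves the lemma. ∎

**Proposition 5.2.** Let $f\in\mathcal R(H_0)^*$. Suppose $\nu\mapsto f(I_K(\nu,\rho))$ is polynomial on $\mathfrak t^K$ for every standard parabolic $K$ and every $\rho$. Then $f$ is a trace form.

*Proof.* By conjugation the hypothesis holds for all parabolic $K$. Trace forms also satisfy it. By (5.2), we may treat one $p$-regular class at a time. Fix $s$ and put $Z=Z_G(s)$. For a $p$-subgroup $P\subseteq Z$, let $\Sigma_P$ be the set of $x\in\mathfrak t^s$ such that $P$ is a Sylow subgroup of $Z_x$.

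We will find a trace form supported on the classes $[x,s]$ with two properties. It agrees with $f$ for $x\in\Sigma_P$, and it vanishes unless $Z_x$ contains a $Z$-conjugate of $P$. Subtracting such forms, for the conjugacy classes of $P$ in order of increasing $|P|$, proves the proposition.

Assume $\Sigma_P\neq\emptyset$. Put $E=P\times\langle s\rangle$, $K=\widehat E$ and $\mathfrak y=\mathfrak t^E=\mathfrak t^K$. Then $P$ is a Sylow subgroup of $Z\cap K$. The group $N=N_Z(P)/(N_Z(P)\cap K)$ acts on $\mathfrak y$. Taking $K$-invariants in a permutation module that has $\mathfrak t$ as a summand shows that $\mathfrak y$ is a summand of a permutation $FN$-module.

Let $y\in\mathfrak y$. By Sylow's theorem in $Z\cap K$, the $P$-fixed points of $Z_y/(Z\cap K)$ are the cosets meeting $N_{Z_y}(P)$. Hence $[Z_y:Z\cap K]=|N_y|$ in $F$. By (5.1), the function
$$\psi(y)=f(I_K(y,1_s))=|N_y|\,f([y,s])$$
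is an $N$-invariant polynomial to which Lemma 5.1 applies. Write $\psi=\sum_nn\varphi$, and extend $\varphi$ to a polynomial on $\mathfrak t$.

By Lemma 2.2(c), applied after conjugation, there is a $p$-element $u\in Z$ with $\mathfrak t^{us}=\mathfrak y$. If $p=0$, take $u=1$. For $x\in\Sigma_P$, the order $|N_x|$ is invertible in $F$, and Sylow's theorem gives $Zx\cap\mathfrak y=Nx$. So (5.2) yields
$$\operatorname{tr}(\varphi us,[x,s])=\psi(x)/|N_x|=f([x,s]).$$
If $Z_x$ contains no conjugate of $P$, then $Zx\cap\mathfrak y=\emptyset$ and the trace vanishes. ∎

We next use Brauer's $p$-th power map. If $p>0$, then $a\mapsto a^p$ induces an additive map on the cocenter of any $F$-algebra $A$. Call $a$ *null* if $a^q\in[A,A]$ for some power $q$ of $p$. Null elements lie in $\mathcal N(A)$, because $\operatorname{tr}(a^p,M)=\operatorname{tr}(a,M)^p$ for every module $M$. If $A$ is finite-dimensional, then conversely $\mathcal N(A)=\operatorname{rad}A+[A,A]$ consists of null elements. Algebra homomorphisms preserve both nullity and membership in $\mathcal N$.

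**Proposition 5.3.** (a) If $p\nmid|G|$, then $\mathcal N(H_0)=[H_0,H_0]$. If $p>0$ and $q$ is the $p$-part of $|G|$, then $\mathcal N(H_0)=\{a:a^q\in[H_0,H_0]\}$.

(b) If $p>0$, then $\mathcal N(H_0)$ is spanned by commutators and by homogeneous elements
$$b=\varphi_1u_1s-\varphi_2u_2s$$
of the following kind: $s$ is $p$-regular, $u_1,u_2$ lie in a $p$-group $P\subseteq Z_G(s)$, $\varphi_i\in S(V^s)$, and $b$ is null in $S(V^s)\rtimes(P\times\langle s\rangle)$.

*Proof.* Both assertions pass to direct summands of $V$. So we may assume that $G$ permutes a basis of $V$.

(a) Suppose $\sum_s\varphi_ss\in\mathcal N(H_0)$, where $s$ runs over representatives of the $p$-regular classes. By (5.2), $\varphi_s$ sums to zero over each $Z_G(s)$-orbit in $\mathfrak t^s$.

The group $Z_G(s)$ permutes a basis of $\mathfrak t^s\cong F^r$. Choose a finite set $\Omega\subset F$ with $|\Omega|>\deg\varphi_s$. Polynomials of degree $<|\Omega|$ in each variable are equivariantly identified with functions on $\Omega^r$. A function whose orbit sums vanish is zero in the coinvariants. By (3.1), $\varphi_ss\in[H_0,H_0]$.

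If $p\nmid|G|$, this proves the assertion. In general, for $a\in\mathcal N(H_0)$ we apply the argument to $a^q$, which is supported on $p$-regular elements modulo commutators.

(b) Now choose a power $q$ of $p$, at least the $p$-part of $|G|$, such that $g^q=g_{p'}$ for all $g\in G$. By (a), $\mathcal N(H_0)/[H_0,H_0]$ is the kernel of the $q$-th power map. We have $(mg)^q=\big(\prod_{0\le i<q}g^i(m)\big)g^q$. So this map sends the basis element of type $(g,\kappa)$ to the basis element of type $(g_{p'},q\kappa)$.

The kernel is therefore spanned by differences $m_1u_1s-m_2u_2s$ whose terms have types $(u_1s,\kappa)$ and $(u_2s,\kappa)$. Here $u_1,u_2$ are $p$-elements of the stabilizer of $\kappa$ in $Z_G(s)$. Conjugating the second term by an element of that stabilizer, we may put $u_1,u_2$ in one $p$-group $P$. The difference is homogeneous, and the same computation shows that it is null in $S(V)\rtimes(P\times\langle s\rangle)$.

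Finally, apply the equivariant projection $V\to V^s$. Since $(1-s)V\subseteq(1-u_is)V$, this changes each term only by commutators. ∎

## 6. Rigidity and lifting

Consider the following two properties of $H$.

* **(Rig)** The kernel of $\operatorname{res}:\mathcal R(H)\to\mathcal R(FG)$ is $\mathcal D(H)$.
* **(Lift)** $\operatorname{gr}\mathcal N(H)=\mathcal N(H_0)$.

The kernel of $\operatorname{res}$ always contains $\mathcal D(H)$. So (Rig) says that every good form of degree $\le0$ factors through $\operatorname{res}$. The quotient $\mathcal R(H)/\mathcal D(H)$ is the analogue of the rigid quotient of [CH2]. Note that $\mathcal N(H_0)$ is graded, since it is stable under rescaling $V$.

**Proposition 6.1.** (a) (Lift) implies (Rig).

(b) Suppose (Rig) holds for every $H_K$, including $H$. Then every good form of degree $\le d$ lies in $\operatorname{tr}(H^{\le d})$, and (Lift) holds for $H$.

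*Proof.* (a) Let $f$ have degree $\le0$. By Lemma 4.3(b), $f=\operatorname{tr}(a)$ for some $a\in H^{\le d}$. Take $d\ge0$ minimal. If $d>0$, then $a_d\in\mathcal N(H_0)$ by Lemma 4.4, and (Lift) lets us lower $d$. So $a\in FG$.

(b) Let $f$ be good of degree $\le d$. Write $f^{[d]}_{K,\sigma}$ for the homogeneous part of degree $d$ of $f_{K,\sigma}$, extended linearly in $\sigma\in\mathcal R(H_K)$. We construct $f_0\in\mathcal R(H_0)^*$ such that
$$f_0(I_K(\nu,\operatorname{res}\sigma))=f^{[d]}_{K,\sigma}(\nu)\qquad\text{for all }K,\sigma,\nu.\tag{6.1}$$

In each $G$-orbit choose a point $x$ with $G_x$ standard. By (4.2) and Lemma 4.3(a), we can use (6.1) with $(K,\nu)=(G_x,x)$ as a definition, provided its right side vanishes whenever $\operatorname{res}\sigma=0$. By (Rig) for $H_{G_x}$, it suffices to check this when $\sigma$ is the difference of the modules induced to $H_{G_x}$ from $\pi_\xi$ and from $\pi$. Here $\pi$ is an $H_{K'}$-module, $K'\subseteq G_x$ and $\xi\in\mathfrak t^{K'}$. The right side is then the coefficient of $t^d$ in
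$$f_{K',\pi}(\xi+tx)-f_{K',\pi}(tx),$$
which is zero because $\deg f_{K',\pi}\le d$.

Now take any $(K,\sigma,\nu)$. Choose $g$ such that $g\nu=x$ is a chosen point. Then $K'=gKg^{-1}$ is a parabolic subgroup of $G_x$. Changing $g$ by an element of $G_x$, we may assume it is standard. With $\sigma'$ from Lemma 4.2, induction in stages gives
$$f^{[d]}_{K,\sigma}(\nu)=f^{[d]}_{K',\sigma'}(x)=f_0(I_{K'}(x,\operatorname{res}\sigma'))=f_0(I_K(\nu,\operatorname{res}\sigma)).$$
This proves (6.1).

By Lemma 4.3(a) and Proposition 5.2, $f_0=\operatorname{tr}(b)$ for some $b\in H_0$. Since (6.1) is homogeneous in $\nu$, we may replace $b$ by its component of degree $d$. Let $a\in H^{\le d}$ have symbol $b$. By Lemma 4.4, $f-\operatorname{tr}(a)$ has degree $\le d-1$. A form of degree $\le-1$ is zero, so induction on $d$ proves the first assertion.

Finally, let $b\in\mathcal N(H_0)$ be homogeneous of degree $d$, and let $a\in H^{\le d}$ have symbol $b$. Then $\operatorname{tr}(a)$ has degree $\le d-1$, so it equals $\operatorname{tr}(a')$ for some $a'\in H^{\le d-1}$. The element $a-a'\in\mathcal N(H)$ has symbol $b$. ∎

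## 7. Proof of the lifting property

### 7.1. General linear groups

Let $\mathsf H_n$ be the algebra of $GL_n$, normalized so that $x_{i+1}s_i-s_ix_i=1$. Any nonzero parameter can be rescaled to this one. Write $\circ$ for the induction product. The *formal character* $\operatorname{ch}M$ is the multiset of weights of $M$, viewed as words in the alphabet $F$. We use the following published facts, valid in every characteristic.

1. The map $\operatorname{ch}$ is injective on $\mathcal R_{\mathbb Z}(\mathsf H_n)$, and it takes $\circ$ to the shuffle product [Kl, §5.3].
2. For $a_1,\dots,a_r\in F$, the quotient of $\mathsf H_n$ by the ideal generated by $\prod_l(x_1-a_l)$ is cellular. Its cell modules are indexed by $r$-tuples of partitions of total size $n$. Their weights are the content sequences of standard tableaux, where the box $(i,j)$ of the $l$-th partition has content $a_l+j-i$ [AMR, §6].
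3. Cell modules span the Grothendieck group of a cellular algebra [GL].

For $r=1$ the quotient in fact 2 is $FS_n$. Denote its cell modules by $S^\lambda_a$, where $a=a_1$.

**Proposition 7.1.** Let the root datum be a product of general linear root data, with $\Gamma=1$ and any parameters. Then (Rig) and (Lift) hold.

*Proof.* We first prove (Rig) for $\mathsf H_n$. By fact 1, $\mathcal Q=\bigoplus_n\mathcal R(\mathsf H_n)/\mathcal D(\mathsf H_n)$ is a commutative algebra under $\circ$. Every simple module factors through a quotient as in fact 2. So by facts 1–3, the $S^\lambda_a$ generate $\mathcal Q$.

Let $L(a,m)=S_a^{(m)}$, the one-dimensional module of weight $(a,a+1,\dots,a+m-1)$. Put $L(a,m)=0$ for $m<0$. Its class $h_m\in\mathcal Q$ does not depend on $a$. For $\lambda$ with $\ell$ rows we have
$$S^\lambda_a=\sum_{w\in S_\ell}\operatorname{sgn}(w)\prod_{i=1}^{\ell}L\big(a+1-w(i),\ \lambda_i-i+w(i)\big)\tag{7.1}$$
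in the Grothendieck ring.

To prove (7.1), compare formal characters by the reflection principle. The shuffles in the $w$-th term correspond to paths in $\mathbb Z^\ell$ with positive unit steps from $(1-w(i))_i$ to $(\lambda_i+1-i)_i$. A step raising a coordinate from $c$ to $c+1$ has label $a+c$. If a path meets a hyperplane $y_i=y_j$, take the last such moment and the lexicographically least such pair $(i,j)$. Swap these two coordinates up to that moment. This involution preserves labels and reverses signs. The remaining paths have $w=1$ and are the standard tableaux of shape $\lambda$, labelled by contents.

By (7.1) and the Jacobi–Trudi identity, the homomorphism from symmetric functions to $\mathcal Q$ defined by the $h_m$ sends the Schur function $s_\lambda$ to $S_a^\lambda$. So it is surjective, and the $S^\lambda_0$ span $\mathcal Q$. These modules are pulled back along the retraction $\mathsf H_n\to FS_n$. Pullback therefore gives a surjection $\mathcal R(FS_n)\to\mathcal R(\mathsf H_n)/\mathcal D(\mathsf H_n)$ with left inverse $\operatorname{res}$. This proves (Rig) for $\mathsf H_n$.

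For parameter zero, (Lift) is trivial, so (Rig) holds by Proposition 6.1(a). Property (Rig) passes to tensor products, because $\mathcal R(H'\otimes H'')=\mathcal R(H')\otimes\mathcal R(H'')$ and
$$\mathcal D(H')\otimes\mathcal R(H'')+\mathcal R(H')\otimes\mathcal D(H'')\subseteq\mathcal D(H'\otimes H'').$$
So (Rig) holds for every algebra in the statement, and hence for each of its subalgebras $H_K$. Proposition 6.1(b) gives (Lift). ∎

### 7.2. The general case

**Proposition 7.2.** (Lift) holds for every $H$ in admissible characteristic.

*Proof.* The space $\operatorname{gr}\mathcal N(H)$ contains $[H_0,H_0]$ and is stable under conjugation by $G$. By Proposition 5.3 we may assume $p>0$, and we must show that it contains each element $b=\varphi_1u_1s-\varphi_2u_2s$ described there. After conjugation, Lemma 2.2 applies to $E=P\times\langle s\rangle$. We use its notation.

*Step 1: removing $W_{J'}$.* Write $u\in P$ as $u'u''$ with $u'\in W_{J'}$ and $u''\in W_{J''}$. Both factors are $p$-elements commuting with $s$. In $H$, the group $W_{J'}$ commutes with $V'\supseteq V^s$ and with $W_{J''}$. Hence $(u_i'-1)\varphi_iu_i''s$ is nilpotent in $H$ and lies in $\mathcal N(H)$. It therefore suffices to lift
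$$b''=\varphi_1u_1''s-\varphi_2u_2''s.$$

Let $A\subseteq H$ be the subalgebra generated by $V'$ and $W_{J''}$, and put $A_0=\operatorname{gr}A$. By Lemma 2.2(b), $A=S(U)\otimes\bigotimes_cA_c$, where $A_c$ is a graded Hecke algebra of $GL_{n_c}$.

Write $s=w''\eta$ with $w''\in W_{J''}$ and $\eta\in W_{J'}\gamma$. The element $\eta$ is $p$-regular, being the image of $s$ under $W_J\rtimes\langle\gamma\rangle\to W_{J'}\rtimes\langle\gamma\rangle$. Conjugation by $\eta$ acts on $A$ as $\gamma$ does.

There is a homomorphism $S(V^s)\rtimes E\to A_0\rtimes\langle\eta\rangle$ that fixes $V^s$ and $s$ and sends $u$ to $u''$. It takes $b$ to $b''$. So $b''\in A_0\eta$ is null in $A_0\rtimes\langle\eta\rangle$.

*Step 2: removing the twist.* Choose one component $c(o)$ in each $\gamma$-orbit $o$ in $J''$, and put
$$C=S(U^\gamma)\otimes\bigotimes_oA_{c(o)}\subseteq A.$$
We claim that $z\mapsto z\eta$ identifies $\bar C$ with the image of $A\eta$ in the cocenter of $A\rtimes\langle\eta\rangle$. We also claim that in this cocenter
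$$(z\eta)^q=z^q\eta\qquad(z\in C)\tag{7.2}$$
for every power $q$ of $p$ with $\eta^q=\eta$.

The image of $A\eta$ is $A/\operatorname{span}\{xy-y\,\eta(x)\}$. This quotient is the tensor product of the corresponding quotients for $S(U)$ and for the orbits $o$. For $S(U)$ it is $S(U/(1-\gamma)U)\cong S(U^\gamma)$. For an orbit of length $l$, the element $\eta$ moves each tensor factor to the next, cyclically. The maps
$$a_1\otimes\dots\otimes a_l\mapsto a_l\cdots a_1,\qquad a\mapsto a\otimes1\otimes\dots\otimes1$$
are then inverse isomorphisms between the quotient and $\bar A_{c(o)}$. This proves the first claim.

For a pure tensor $z$, these identifications send $z\,\eta(z)\cdots\eta^{q-1}(z)$ to $z^q$. Both sides of (7.2) are additive in $z$, so (7.2) follows. The same statements hold for $A_0$ and $C_0=\operatorname{gr}C$.

*Step 3: lifting.* By Step 2, $b''\equiv z_0\eta$ modulo commutators, for some homogeneous $z_0\in C_0$. By (7.2), $z_0$ is null. By Proposition 7.1, it is the symbol of some $z\in\mathcal N(C)$. It remains to show that $z\eta\in\mathcal N(H)$.

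Let $M$ be a finite-dimensional $H$-module, and put $\chi(y)=\operatorname{tr}(y\eta,M)$ for $y\in C$. This functional factors through the cocenter of the finite-dimensional algebra $C/\operatorname{Ann}_CM$, and $z$ is null in that algebra. For a large $q$ as in (7.2), we get $\chi(z)^q=\chi(z^q)=0$. ∎

## 8. Proofs of Theorems B and C and Corollary E

**Theorem B.** By Propositions 7.2 and 6.1(a), (Lift) and (Rig) hold for every $H_K$. Part 1 follows from Proposition 6.1(b) and Lemmas 4.1 and 4.4. Part 2 is (Lift) together with Proposition 5.3(a). Part 4 is (Rig) together with Lemma 4.3(a).

For part 3, suppose $p\nmid|W|$. Then $\operatorname{gr}\mathcal N(H)=[H_0,H_0]$, and induction on degree gives $\mathcal N(H)=[H,H]$. If $p$ divides $|W|$, take $u\in W$ of order $p$. Then $u-1$ is nilpotent, so it lies in $\mathcal N(H)$. It is nonzero in $\bar H$ by Theorem A. ∎

**Theorem C.** Let $\mathcal E$ be the group in the statement and $e$ the stated number of classes. Since $\mathfrak t^G=0$, Lemma 4.1 shows that $\mathcal E$ is finitely generated. Let $\mathcal E'$ be the quotient of $\mathcal R_{\mathbb Z}(FG)$ by the classes induced from proper parabolic subgroups.

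The space $\mathcal D(H)$ lies in the span of properly induced modules. So Theorem B(4) and Lemma 4.3(a) for the $H_K$ show that $\operatorname{res}:\mathcal E\to\mathcal E'$ becomes an isomorphism after tensoring with $F$. In particular, its cokernel is finite.

For $p$-regular $s\in K$ we have $\operatorname{Ind}_K^G1_s=[Z_G(s):Z_K(s)]\,1_s$. This holds both for $F$-valued characters and for Brauer characters. If $Y^s=0$, then $s$ lies in no proper parabolic subgroup. If $Y^s\ne0$, a Sylow $p$-subgroup $P$ of $Z_G(s)$ fixes a nonzero vector of $\mathfrak t^s$. Then $K=\widehat{P\times\langle s\rangle}$ is proper, and the index above is invertible in $F$. Hence $\mathcal E'\otimes F$ and $\mathcal E'\otimes\mathbb C$ both have dimension $e$. Therefore
$$e=\operatorname{rank}\mathcal E'\le\operatorname{rank}\mathcal E\le\dim(\mathcal E\otimes F)=e.$$
This gives the rank and the absence of $p$-torsion. ∎

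**Corollary E.** The $b_\mu$ represent the orbits of types from Section 3. So they form a basis by Theorem A with $\Lambda=\mathbb Z$.

By the proof of Proposition 5.3(b), a basis of $H_0/\mathcal N(H_0)$ is obtained by identifying those $b_\mu$ whose pairs $(g_{p'},\kappa)$ are conjugate. A pair $(m,j)$ with $m=p^am'$ and $p\nmid m'$ contributes $p^a$ cycles of length $m'$ to $g_{p'}$, and $\kappa=j/m$ on them. So $(pm,pj)$ may be replaced by $p$ copies of $(m,j)$. A pair outside $p\mathbb Z^2$ is determined by $m'$ and $j/m$. Each equivalence class therefore contains exactly one $\mu$ with no pair in $p\mathbb Z^2$.

By Theorem B(2), these $b_\mu$ form a basis of $H/\mathcal N(H)$. By Theorem B(1), this quotient is the space of good forms. ∎

## 9. Proof of Theorem D

By Lemma 2.1(b), there is $g\in G$ such that $X/(1-g)X$ has $p$-torsion. We use only this property. It means that $\mathfrak a=Y^g\otimes F$ is a proper subspace of $\mathfrak t^g$.

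Choose $x\in\mathfrak t^g\setminus\mathfrak a$. Choose $\varphi\in S(V)$ with $\varphi(x)=1$ that vanishes on $\mathfrak a$ and on $Gx\setminus\{x\}$. For $t\in F$, let $M_t$ be the $H_0$-module with basis $(e_y)_{y\in Gx}$ permuted by $G$, and with $ve_y=t\,y(v)e_y$.

*Torsion.* Let $X'$ be the saturation of $(1-g)X$ in $X$. By (3.1), the elements of $X'S(X)g$ are torsion in the cocenter of $H_{\mathbb Z_{(p)}}(0)$. The image of $X'$ generates the ideal of $\mathfrak a$ in $S(V)$. If these torsion elements were all zero, then $\varphi g$ would be zero in $\bar H_0$. But $\operatorname{tr}(\varphi g,M_1)=1$.

*A good form that is not a trace form.* For an $H_0$-module $M$ with generalized weight spaces $M(y)$, put
$$f(M)=\sum_{y\in x+\mathfrak a}\varphi(y)\operatorname{tr}(g,M(y)).$$
In $\operatorname{Ind}_K\sigma_\nu=\bigoplus_{hK}h\otimes\sigma_\nu$, only the cosets with $h^{-1}gh\in K$ contribute. For these cosets $h\nu\in\mathfrak a$. So for a weight $y$ of $\sigma$, the condition $h(y+\nu)\in x+\mathfrak a$ does not depend on $\nu$. Hence $f_{K,\sigma}$ is polynomial, and $f$ is good.

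We have $f(M_1)=1$. Since $x\notin\mathfrak a$, for each $y\in Gx$ there is at most one $t$ with $ty\in x+\mathfrak a$. So $f(M_t)=0$ for all but finitely many $t$. A trace form is polynomial in $t$ on this family, so $f$ is not a trace form. ∎

**Remark.** Suppose, as in [CH1], that the root datum is semisimple and irreducible and that $\Gamma$ acts faithfully. A pretty good prime can then divide $|\Gamma|$ only for $p=2$ in type $A_{2m}$ and for $p=3$ in type $D_4$. In both cases $G$ contains an element $g$ of order $p$ with $Y^g=0$, so the proof above applies. In that setting, admissibility is therefore necessary and sufficient for the trace Paley–Wiener theorem to hold for all parameters.
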